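\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Simplex Range Searching without Extra Logs:\\
The Optimal Trade-Off for Semigroups, and When It Can Be Beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study simplex range searching for $n$ points in a constant dimension $d\ge2$.
Chan and Zheng [SODA'23] achieved $O(\log n)$ query time with $O(n^d\polylog n)$
space for semigroup weights, and with slightly less than $n^d$ space for counting
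and reporting. We prove the following:
\begin{itemize}
\item For every $m\ge n$, semigroup queries can be answered in $O(n/m^{1/d}+\log n)$
time with $O(m)$ space. This is optimal on a pointer machine, for every $m$ and $d$.
In particular, the space needed there for logarithmic query time is
$\Theta((n/\log n)^d)$.
\item On a RAM, $O(n^d(\log\log n/\log n)^{2d})$ words suffice for counting in
$O(\log n)$ time and for reporting $k$ points in $O(\log n+k)$ time.
\item With $n^d\polylog n$ space, $\Theta(\log\log n)$ semigroup operations per
query are necessary and sufficient. In the plane, we determine the number of
operations up to a constant factor for every $m$.
\item For $d\ge4$, idempotent semigroups, and $n^{1+\eps}\le m\le n^{d-\eps}$,
only $o(n/m^{1/d})$ operations are needed. So, contrary to a common belief, the
logarithmic factor cannot be deleted from Chazelle's 1989 lower bound
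$\Omega((n/\log n)/m^{1/d})$.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{Simplex range searching.}
Let $P$ be a set of $n$ points in $\R^d$, weighted by elements of a commutative
semigroup. We want to store $P$ so that the total weight inside a query simplex can
be found quickly. Group queries and counting are special cases. In reporting, we
list the $k$ points in the simplex instead.

The benchmark for $O(m)$ space is a query time of $n/m^{1/d}$. It is attained for
$m=n$~\cite{Mat93,Chan12}. For larger $m$, Matou\v sek~\cite{Mat93} came within a
factor $\log^{d+1}(m/n)$. Chan and Zheng~\cite{CZ} reduced the loss to powers of
$\log\log n$ for groups, by using subtraction. For semigroups they obtained
$O(\log n)$ query time with $O(n^d\polylog n)$ space. That structure stores entire
arrangements, so it cannot go below $n^d$. This leaves a natural question:
\begin{quote}\em
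Can the trade-off $n/m^{1/d}$ be attained with no loss and no subtraction, all the
way down to logarithmic query time?
\end{quote}
We show that it can (Theorem~\ref{thm:main}). For counting and reporting on a RAM,
we save almost another factor $\log^dn$ in space (Theorem~\ref{thm:count}).

\paragraph{Lower bounds.}
A \emph{generator} is a subset of $P$ whose total weight is stored. A query is
answered by a list of generators, its \emph{terms}, whose union is the set of points
in the simplex. In general the terms must be disjoint. For an idempotent semigroup,
such as $(\R,\max)$, they may overlap. Our lower bounds allow overlaps, so they hold
for every semigroup that is faithful in the sense of~\cite{Cha89}. The
\emph{arithmetic model} charges only for generators and terms. A \emph{pointer
machine} must also reach the terms by following pointers.

In the arithmetic model, Chazelle~\cite{Cha89} proved that $\Omega(n/\sqrt m)$ terms
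are needed for $d=2$, and $\Omega((n/\log n)/m^{1/d})$ for $d\ge3$. For reporting on
a pointer machine, nearly tight bounds are due to Chazelle and Rosenberg~\cite{CR}
and Afshani~\cite{Afs}, and Afshani and Cheng~\cite{AC} gave a tight bound for
linear space.

We prove that our query time is optimal on a pointer machine (Theorem~\ref{thm:pm}).
The number of terms in our structure is $O(n/m^{1/d}+\Lambda)$, where
\[
\Lambda=\log\Big(2+\frac{\log n}{\log(2+m/n^d)}\Big),
\]
and we show that $\Omega(\Lambda)$ terms are necessary (Theorem~\ref{thm:loglog}).
This settles the arithmetic model for $d=2$, and for all $d$ when
$m\ge(n/\log\log n)^d$. In particular, a constant number of terms requires
$n^{d+\Omega(1)}$ space. In one dimension the corresponding overhead is only
inverse-Ackermann~\cite{Yao}.

\paragraph{Going below $n/m^{1/d}$.}
The factor $\log n$ in Chazelle's bound is widely regarded as a weakness of the
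proof (see~\cite{CZ,Wang}). Hence the remaining question:
\begin{quote}\em
Are $\Omega(n/m^{1/d})$ terms necessary in the arithmetic model, in every dimension?
\end{quote}
The answer is no. For $d\ge4$ and idempotent semigroups, $o(n/m^{1/d})$ terms suffice
whenever $m=\omega(n)$ and $m=o((n/\log\log n)^d)$ (Theorem~\ref{thm:below}).
We do not determine the size of the saving, nor whether there is one for $d=3$ or for
disjoint terms. Table~\ref{tab} lists the results.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}\hline
Problem & Space & Query cost & Ref.\\\hline
semigroup (time) & $m$ & $(n/m^{1/d})\log^{d+1}(m/n)$ & \cite{Mat93}\\
 & $n^d\polylog n$ & $\log n$ & \cite{CZ}\\
 & $(n/\log n)^d$ & $\log n$ & new\\
 & $m$ & $\Theta(n/m^{1/d}+\log n)$, pointer machine & new\\\hline
counting & $(n/\log n)^d(\log\log n)^{O(1)}$ & $\log n$ & \cite{CZ}\\
reporting & $n^d/\log^{\Omega(1)}n$ & $\log n+k$ & \cite{CZ}\\
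both & $n^d(\log\log n/\log n)^{2d}$ & $\log n\ \,(+\,k)$ & new\\\hline
semigroup (terms), $d=2$ & $m$ & $\Theta(n/\sqrt m+\Lambda)$ & \cite{Cha89}, new\\
semigroup (terms) & $m\ge(n/\log\log n)^d$ & $\Theta(\Lambda)$ & new\\
idempotent (terms), $d\ge4$ & $n^{1+\eps}\le m\le n^{d-\eps}$ & $o(n/m^{1/d})$ & new\\\hline
\end{tabular}
\caption{Previous and new bounds.}\label{tab}
\end{table}

\paragraph{Techniques.}
We use two principles emphasized by Chan and Zheng: secondary structures should
solve problems of lower dimension, and the branching factor should be a small power
of the subproblem size. Without subtraction, the obstacle is a range with \emph{two}
nonvertical sides, which they treat by two nested levels. We use one level:
\begin{quote}\em
View the two sides as the endpoints of a segment in dual space, and cut this segment
at the walls of a hierarchical cutting. A piece that runs from wall to wall is a
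$(d-1)$-dimensional query.
\end{quote}
This resembles a query in a segment tree. Only the two end pieces remain
$d$-dimensional, and each lies in one leaf.

The pointer machine bound starts from Chazelle's random slabs~\cite{Cha89} and from
the counting of small connected subgraphs in~\cite{CR,Afs}. Logarithmic losses arise
there because a random point set has small subsets of unusually small volume. We
show that it has no long \emph{chain} of such subsets. The upper bound in
Section~\ref{sec:below} exploits isolated subsets of this kind. We find an analogue
of them in every point set by growing a cluster one point at a time and rescaling
after each step. A similar grow-and-rescale scheme appears in the work of Solan,
Solomon, and Weiss~\cite{SSW} on Danzer sets.

Throughout, $e=d-1$, and $\bar x=(x_1,\dots,x_e)$ is the vertical projection of
$x\in\R^d$.

\section{Simplex Range Searching}

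\subsection{Preliminaries}

We need three known results. The first comes from selecting levels of Chazelle's
hierarchy of cuttings, which has constant degree.

\begin{lemma}[Hierarchical cuttings~\cite{Cha93}]\label{lem:cut}
There is a constant $\kappa=\kappa(d)$ with the following property. Given $n$
hyperplanes in $\R^d$ and numbers $1\le b_0<\dots<b_{\ell-1}<n\le b_\ell$, one can
build in $O(n^d/b_0^{d-1})$ time a tree of possibly unbounded simplices, with root
$\R^d$ at level $\ell$. Level $i<\ell$ has $O((n/b_i)^d)$ cells, and the interior of
each is crossed by at most $b_i$ hyperplanes, which the algorithm lists. Each cell
of level $i+1$ is subdivided by its $O((b_{i+1}/b_i)^\kappa)$ children. The cells
containing a query point can be found in $O(\log n)$ time.
\end{lemma}

\begin{lemma}[Partition theorem~\cite{Mat92}]\label{lem:part}
For $1\le r\le n$, a multiset of $n$ points in $\R^D$ can be divided in
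$O(n^{1+\eps})$ time into $O(r)$ classes, each of size $\Theta(n/r)$ and at most
$n/r$, and each enclosed in a relatively open simplex, so that every hyperplane
crosses (meets without containing) $O(r^{1-1/D})$ of the simplices.
\end{lemma}

\begin{lemma}\label{lem:lin}
\begin{enumerate}[(a)]
\item {\rm\cite{Mat93}} Semigroup simplex range searching can be solved with $O(n)$
space, $O(n^{1+\eps})$ deterministic preprocessing time, and $O(n^{1-1/d})$ query time.
\item {\rm\cite{Chan12}} For $n^{\Omega(1)}\le g\le n$, there is a partition tree with
$O(g)$ nodes and at most $n/g$ points per leaf in which a simplex query visits
$O(g^{1-1/d})$ nodes.
\end{enumerate}
\end{lemma}

By triangulation, such bounds also apply to ranges given by $O(1)$ linear
inequalities, strict or not. Next we record the standard multi-level structures
(see~\cite{CSW,CZ}) in the form we need.

\begin{definition}
Suppose that each of $b$ weighted items carries $c=O(1)$ vectors
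$z_1,\dots,z_c\in\R^{D+1}$. A \emph{$D$-dimensional query} specifies vectors
$y_1,\dots,y_c$ and asks for the total weight of the items with
$\langle z_j,y_j\rangle\ge0$ for all $j$. Some of the inequalities may be strict.
\end{definition}

\begin{lemma}\label{lem:multi}
For fixed $D\ge1$ and $\eps>0$, and any $1\le g\le b$, we can answer $D$-dimensional
queries with
\begin{enumerate}[(a)]
\item $O(b^{D+\eps})$ space, $O(\log b)$ time, and $O(1)$ terms; or
\item $O(g(b/g)^{D+1})$ space and $O(g^{1-1/D+\eps}\log b)$ time; or
\item $O(g)$ generators besides singletons, and $O(b/g^{1/D-\eps})$ terms.
\end{enumerate}
In (a) and (b), the space allows for listing the members of every generator, and the
preprocessing time is bounded by the space plus $O(b^{1+\eps})$.
\end{lemma}
\begin{proof}
Scale each nonzero $z_j$ so that some coordinate is $\pm1$. After the items are split
into $O(1)$ groups, each test asks whether a point of $\R^D$ lies in a query halfspace.
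Ties are removed by shifting the halfspace infinitesimally. A node $(A,j)$ holds a set
$A$ of items on which tests $1,\dots,j$ remain. If $j=0$, it stores the weight of $A$.
Let $h$ be a large constant.

For (a), let $r=b^{1/h}$. Unless $|A|\le1$, take a $(1/r)$-cutting of the hyperplanes
dual to the $j$th points. Each of its $O(r^D)$ cells gets a child $(\cdot,j)$ for the
hyperplanes crossing it, and children $(\cdot,j-1)$ for those above and those below.
The depth is at most $h+c$, so the total size of all sets is $O(r^{D(h+c)})$. A query
enters at most two children of a node, and hence $O(1)$ nodes in all.

For (b) and (c), let $r=g^{1/h}$ and apply Lemma~\ref{lem:part} to the $j$th points,
using singleton classes if $|A|<r$. Each class $A'$ gives children $(A',j)$ and
$(A',j-1)$. Stop at depth $h$. There are $O(g)$ nodes, and those at depth $h$ hold at
most $b/g$ items. A query enters $O(r^{1-1/D})$ children of the first kind and $O(r)$
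of the second kind. A path has at most $c$ steps of the second kind, so
$O(g^{1-1/D}r^{c+1})$ nodes are inspected. At depth $h$, we use structure (a) to
get (b), and singletons to get (c).
\end{proof}

\subsection{Cutting the dual segment}\label{sec:seg}

For $x\in P$ and $u\in\R^d$, let $f_x(u)=x_d-u_1x_1-\dots-u_ex_e-u_d$. The dual
hyperplane of $x$ is $x^*=\{u:f_x(u)=0\}$. We apply Lemma~\ref{lem:cut} to these
hyperplanes with
\[
b_{i+1}=b_i^{1+\delta},
\]
where $\delta>0$ is a small constant and $b_0\ge2$ is chosen later. If $b_0\ge n$, the
root is the only cell. For a cell $\D$, let $P_\D$ consist of the points $x$ such that
$x^*$ crosses the interior of $\D$ or contains a facet of $\D$. At level $i$ we have
$|P_\D|\le b_i+O(1)$.

By vertical decomposition, as in~\cite{CZ}, a simplex range is a disjoint union of
$O(1)$ sets of the form $\{x\in P:\bar x\in\sigma,\ f_x(p)\ge0\ge f_x(q)\}$, where
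$\sigma\subseteq\R^e$ is given by $O(1)$ linear inequalities. Fix one of them.
Decrease $p_d$ and increase $q_d$ infinitesimally, and then translate $p$ and $q$ by
a much smaller generic vector. This is done symbolically, at constant cost per
comparison. Now the set is
\[
W(p,q)=\{x\in P:\ \bar x\in\sigma,\ \ f_x(p)\ge0>f_x(q)\}.
\]
Moreover, $p$ and $q$ lie on no hyperplane spanned by a facet of a cell, and the
segment $pq$ avoids all faces of dimension at most $d-2$. We need no assumption
on $P$.

\begin{observation}\label{obs}
\begin{enumerate}[(i)]
\item If $p=c_0,c_1,\dots,c_r=q$ lie in this order on $pq$, then $W(p,q)$ is the
disjoint union of the sets $W(c_{j-1},c_j)$.
\item If a subsegment $uv$ of $pq$ lies in a cell $\D$, then $W(u,v)\subseteq P_\D$.
\item If $u$ and $v$ range over two fixed hyperplanes, then $W(u,v)$ is an
$e$-dimensional query.
\end{enumerate}
\end{observation}
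\begin{proof}
(i) holds because $f_x$ is monotone along $pq$. In (ii), $x^*$ meets $uv$ at a point
interior to $\D$ or to a facet of $\D$. For (iii), the restriction of $f_x$ to a
hyperplane is an affine function with $e+1$ coefficients, and the condition
$\bar x\in\sigma$ consists of tests on $(\bar x,1)\in\R^{e+1}$.
\end{proof}

Let $j$ be the lowest level at which $p$ and $q$ share a cell. For $i<j$, let $p_i$ be
the point where $pq$ leaves the level-$i$ cell of $p$, and let $q_i$ be the point
where it enters the level-$i$ cell of $q$. We cut the segment at
\[
p_0,\ p_1,\ \dots,\ p_{j-1},\ q_{j-1},\ \dots,\ q_1,\ q_0.
\]
This takes $O(\log n)$ time. We call $pp_0$ and $q_0q$ the \emph{end pieces}. If
$j=0$, the whole segment is an end piece. An end piece lies in a leaf. The pieces
$p_ip_{i+1}$ and $q_{i+1}q_i$ are \emph{links of level $i$}, and $p_{j-1}q_{j-1}$ is a
link of level $j-1$. So there are at most two links per level. A link of level $i$
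lies in a cell of level $i+1$, and each of its endpoints lies on a facet of that cell
or of one of its children.

\begin{lemma}\label{lem:link}
Whenever $b_{i+1}\le b_i^{1+\delta}$, links of level $i$ can be answered in
$O(\log b_i)$ time and with $O(1)$ terms, using $O(n^d/\sqrt{b_i})$ space and
preprocessing time.
\end{lemma}
\begin{proof}
For each cell $\D$ of level $i+1$, consider the $O(b_i^{2\kappa\delta})$ ordered pairs
of facets of $\D$ and its children, kept in a search tree. For each pair, store $P_\D$
as in Lemma~\ref{lem:multi}(a) with $D=e$. This answers the links, by
Observation~\ref{obs}. The space is
$O((n/b_i)^d\,b_i^{2\kappa\delta}\,b_{i+1}^{d-1+\delta})=n^d/b_i^{1-O(\delta)}$.
\end{proof}

Since $\log b_i$ grows geometrically, all levels together take $O(\log n)$ time.

\begin{theorem}\label{thm:large}
For $m\ge(n/2)^d$, semigroup simplex queries can be answered in $O(\log n)$ time and
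with $O(\Lambda)$ terms, using $O(m)$ space and preprocessing time.
\end{theorem}
\begin{proof}
Take $b_0=2+m/n^d$, so that there are $O(\Lambda)$ levels. The links need $O(n^d)$
space. For the end pieces, store $P_\D$ at each leaf $\D$ as in
Lemma~\ref{lem:multi}(a), with $D=d$ and $\eps=1$. This takes
$O((n/b_0)^db_0^{d+1})=O(m)$ space.
\end{proof}

\subsection{Reducing space from $O(n^d)$ to $O((n/t)^d)$}\label{sec:trade}

\begin{theorem}\label{thm:main}
For every $m\ge n$, simplex range searching on $n$ points in $\R^d$ with semigroup
weights can be solved on a pointer machine with $O(m)$ space and
$O(n/m^{1/d}+\log n)$ query time, using $O(n/m^{1/d}+\Lambda)$ terms per query. The
structure is built deterministically in $O(m(1+n/m^{1/d})^\eps)$ time, for any fixed
$\eps>0$.
\end{theorem}
\begin{proof}
Let $t=n/m^{1/d}$. By Theorem~\ref{thm:large}, we may assume $t\ge2$. Take
$b_0=t^{d/(d-1)}\le n$.

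\emph{End pieces.} Use Lemma~\ref{lem:lin}(a) at each leaf. The space is
$O((n/b_0)^db_0)=O(m)$, and the query time is $O(b_0^{1-1/d})=O(t)$.

\emph{Levels with $b_i\ge t^{2d}$.} Use Lemma~\ref{lem:link}. The space sums to
$O(n^d/t^d)=O(m)$. These levels take $O(\log n)$ time and contribute
$O(\log\log n)=O(\Lambda)$ terms.

\emph{Levels with $b_i<t^{2d}$.} There are $O(1)$ such levels. For each cell $\D$ of
level $i$ and each of the $O(1)$ ordered pairs of its \emph{own} facets, store $P_\D$
as in Lemma~\ref{lem:multi}(b), with $D=e$ and $g=b_0$. The space per level is
$O((n/b_i)^d\,b_0(b_i/b_0)^d)=O(m)$.

No endpoint of a level-$i$ link is interior to a level-$i$ cell. Hence the children of
the cell containing the link cut it into $O(b_i^{\kappa\delta})$ chords, each joining
two facets of one child. We find the chords by scanning the children, and query each
chord separately. Since $b_0^{1-1/e}=t^{1-1/e^2}$, the time is
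\begin{equation}\label{eq:low}
O\big(b_i^{\kappa\delta}\,b_0^{1-1/e+\delta}\log b_i\big)
=O\big(t^{1-1/e^2+O(\delta)}\big)=O\big(t^{1-1/(2e^2)}\big).
\end{equation}

The preprocessing time is $O(m+\sum_i(n/b_i)^db_i^{1+\eps})=O(mb_0^\eps)$, and we
rescale $\eps$.
\end{proof}

\subsection{Reducing space further for counting and reporting}

Here we use the model of~\cite[Section~3.4]{CZ}: a real RAM that also has integer
words of at least $\log n$ bits. Only indices are packed into words. Tabulating small
configurations is a known device~\cite{CCILO,Wang}, and the next lemma applies it to
the slab method of Dobkin and Lipton~\cite{DL}.

\begin{lemma}\label{lem:table}
There is a family of $s^{O(s)}$ decision trees, each of size $s^{O(1)}$ and depth
$O(\log s)$, such that for any sequence of $s$ points in $\R^d$, one of the trees
identifies the points in every query halfspace. Each node takes $O(1)$ time and
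refers to $O(1)$ points by their positions in the sequence.
\end{lemma}
\begin{proof}
Let $\Phi_{d+1}$ be the list of the $s$ linear forms $y\mapsto\langle(x,1),y\rangle$.
Write each $\phi\in\Phi_j$ as $a_\phi y_j+\phi'(y_1,\dots,y_{j-1})$. Let $\Phi_{j-1}$
list all forms $\phi'$ and $a_\phi\psi'-a_\psi\phi'$ with $\phi,\psi\in\Phi_j$. The
signs of $\Phi_{j-1}$ at $y$, together with the signs of the $a_\phi$, determine the
order of the roots $-\phi'/a_\phi$ and the signs of the forms with $a_\phi=0$. A
binary search then finds all signs of $\Phi_j$. Doing this for $j=1,\dots,d+1$ gives a
tree that depends only on the signs of the coefficients $a_\phi$. These are $s^{O(1)}$
polynomials of constant degree in $ds$ variables, so they have $s^{O(s)}$ sign
patterns~\cite{PR}.
\end{proof}

\begin{theorem}\label{thm:count}
With $O(n^d(\log\log n/\log n)^{2d})$ words of space, simplex range counting takes
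$O(\log n)$ time and simplex range reporting takes $O(\log n+k)$ time.
\end{theorem}
\begin{proof}
Let $s=t=\Theta(\log n/\log\log n)$, with a constant so small that the trees of
Lemma~\ref{lem:table} fit in $O(\sqrt n)$ words. Define $b_i$ as in
Section~\ref{sec:trade}, but build the cutting tree for the sequence $sb_i$.
Let $i^*=O(1)$ be the first level with $b_{i^*}\ge\log^{4d}n$. For links of levels
$i\ge i^*$, use Lemma~\ref{lem:link}. For each cell $\D$ of level $i^*$, store $P_\D$
in an array. So far the space is $O(n^d/\log^{2d}n)$.

Every other structure involves a subset of one of these arrays, whose length is
polylogarithmic. So $s$ points can be named in $O(1)$ words. Call a set of at most $s$
points a \emph{bucket}, and give it a pointer to its decision tree. To query a bucket,
we compute a bit mask for each of the $O(1)$ halfspaces, intersect the masks, and
count or list the bits by table lookup. This takes $O(\log s)$ time plus the output.

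In the proof of Lemma~\ref{lem:multi}(a), stop as soon as a set fits in a bucket. Then
parts (a) and (b) handle $sb$ items within the space stated for $b$ items, and their
query times grow by a factor $O(\log s)$. At a leaf of the cutting tree, use
Lemma~\ref{lem:lin}(b) with $g=b_0$ and with buckets at the bottom. Its points are
packed in leaf order, so each node corresponds to an interval.

The analysis of Theorem~\ref{thm:main} now applies below level $i^*$, with $n/s$ in
place of $n$. The space is $O((n/(st))^d)$ words, and the query time is
$O(t\log s+\log n)=O(\log n)$ plus the output.
\end{proof}

\section{Lower Bounds}

\subsection{Preliminaries}

Our hard queries are wedges and slabs. On a finite point set, they can be replaced by
large simplices. Instances with fewer than $n$ points are padded with distant points.

For a finite set $A\subset\R^e$, let $\vol A$ be the volume of its convex hull.
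Suppose that $S\subseteq A$ consists of $d$ points spanning a simplex of maximum
volume, and that this volume is positive. Exchanging one vertex shows the following.
\begin{equation}\label{eq:max}
\text{Every point of $A$ has barycentric coordinates in $[-1,1]$ with respect to $S$.}
\end{equation}
In particular, $A$ lies in a parallelepiped of volume $2^ee!\vol S$ determined by $S$.

\subsection{Bounding the number of terms}

\begin{theorem}\label{thm:loglog}
For $d\ge2$ and $m\ge n$, there is a set of $n$ points in $\R^d$ such that, for any
choice of $m$ generators, some simplex query needs $\Omega(\Lambda)$ terms.
\end{theorem}
\begin{proof}
Given an integer $t\ge1$, put $h=t+1$, $K=dt$, $\lambda=\lceil2+m/n^d\rceil$,
$M_1=\lambda(2dhK)^{d+1}$, and $M_{i+1}=M_i^{d^2}$. We show that $t$ terms do not
suffice if $hM_h\le n$. This proves the theorem, since
$\log(hM_h)=2^{O(t)}\log\lambda$.

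\emph{Column $s$} is the vertical line over $(s,s^2,\dots,s^e)$. For $1\le i\le h$,
let $N_i=\lfloor n/(hM_i)\rfloor$. The set $P_i$ has $N_i$ points on each of the columns
$1/M_i,2/M_i,\dots,1$, at heights $0,d/N_i,2d/N_i,\dots$. Let $P=\bigcup_iP_i$.
Choose $z\in[1/2,1]$ and $a\in[0,1]^d$ uniformly and independently, and query
\[
R=\{x:\ x_1\le z,\ \ x_d\le a_0+a_1x_1+\dots+a_ex_e\}.
\]
On each of the last $K$ columns $s\le z$ of $P_i$, call the highest point of
$P_i\cap R$ \emph{$i$-critical}.

For a generator $g$ and $i<h$, consider the event that $g\subseteq R$ and that $g$
contains $d$ points that are $i$-critical and one that is $i'$-critical for some
$i'>i$. Let $\xi$ be the largest first coordinate in $g$. The event forces
$z\in[\xi,\xi+K/M_{i+1}]$, which has probability at most $2K/M_{i+1}$.

Given $z$, there are at most $K^d$ choices for the columns of the $d$ critical points.
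On each such column $s$, the critical point is the highest point of $g\cap P_i$. So
$\sum_ja_js^j$ lies in a fixed interval of length $d/N_i$. The Vandermonde determinant
of the $d$ columns is at least $M_i^{-d(d-1)/2}$ in absolute value. Using
$N_i\ge n/(2hM_i)$ and $d(d+1)/2\le d^2-1$, we bound the probability of the event by
\[
\frac{2K}{M_{i+1}}\,K^d\Big(\frac d{N_i}\Big)^dM_i^{d(d-1)/2}
\ \le\ \frac{2K(2dhK)^d}{n^dM_i}\ <\ \frac1{mh}.
\]
So there is a query for which none of these events occurs. Suppose it has at most $t$
terms. For each $i$, some term contains $d$ of the $K=dt$ points that are
$i$-critical. Since $h>t$, one term does so for two values of $i$, a contradiction.
\end{proof}

\subsection{Bounding the query time on a pointer machine}

A pointer machine structure is a rooted directed graph with $m$ nodes and out-degree
at most two. Each node holds at most one generator. A query of time $t$ explores a
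tree of at most $t$ nodes, starting at the root, and takes its terms from these nodes.
All other computation is free.

\begin{lemma}\label{lem:chain}
Let $K=d^2$ and $k=Kr$ with $r\ge2$. There is a set $X$ of $k$ points in $[0,1]^e$ such
that every ordered partition $A_1,\dots,A_r$ of $X$ into sets of size $K$ satisfies
\[
\prod_{i=1}^{r-1}\vol(A_i\cup A_{i+1})\ \ge\ (c/k)^{r-1},
\]
where $c>0$ depends only on $d$.
\end{lemma}
\begin{proof}
We first claim that for every $A$ with $\vol A>0$,
\begin{equation}\label{eq:int}
\int_{(\R^e)^K}\vol(A\cup B)^{-K}\Big(\frac{\vol A}{\vol B}\Big)^{K-d}dB\ =\ O(1).
\end{equation}
The integral is affine invariant. So we may assume that a largest simplex of $A$ has
as vertices the origin and the unit vectors, and then $\vol A\le2^e$. Split the
integral according to which $d$ points $S$ of $B$ span its largest simplex.
By~\eqref{eq:max}, integrating over the other $K-d$ points gives a factor
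$O((\vol S)^{K-d})$, which cancels the denominator. Also
$\vol(A\cup B)\ge\max(1,\|S\|_\infty)/e!$. What remains is the integral of
$\max(1,\|S\|_\infty)^{-K}$ over $\R^{ed}$, which converges because $K>ed$. This
proves~\eqref{eq:int}. The same cancellation shows that $(\vol B)^{-(K-d)}$ has
expectation $O(1)$ for $K$ random points $B$ in the unit cube.

Now choose $k$ points uniformly at random, and fix an ordered partition of their
indices. Put $V_i=\vol A_i$ and $W_i=\vol(A_i\cup A_{i+1})$. Since $V_r\le1$,
\[
\prod_{i<r}W_i^{-K}\ \le\ V_1^{-(K-d)}\prod_{i<r}W_i^{-K}(V_i/V_{i+1})^{K-d}.
\]
Integrating over $A_r,A_{r-1},\dots,A_1$ in turn bounds the expectation by $C^r$, for a
constant $C$. There are at most $k^k$ partitions. Hence some $X$ has
$\prod W_i^{-K}\le C^rk^k$, that is, $\prod W_i\ge C^{-r/K}k^{-r}$, for all of them.
The lemma follows because $k\le(2K)^{r-1}$.
\end{proof}

\begin{theorem}\label{thm:pm}
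For $d\ge2$, semigroup simplex range searching on a pointer machine with $m$ nodes
requires $\Omega(n/m^{1/d}+\log n)$ query time in the worst case.
\end{theorem}
\begin{proof}
Let $t$ be the query time. Every singleton is a range, and must be stored within
distance $t$ of the root. So $t=\Omega(\log n)$.

Choose $k=Kr$ with $r\ge2$ and $t\le k=O(t)$, and let $N=\lfloor n/(dk)\rfloor$. We may
assume $N\ge1$, and we must show that $m=\Omega(N^d)$. Take $X$ from
Lemma~\ref{lem:chain}, and let $P=X\times\{0,\dots,dN-1\}$. For uniformly random
$a\in[0,N)^d$, let $\phi_a(x)=a_0+\sum_ja_jx_j$. The set
$R_a=\{(x,\lfloor\phi_a(x)\rfloor):x\in X\}$ is cut out by a slab.

Let $g\subseteq P$ have projection $\bar g$, with largest simplex $S$. If
$g\subseteq R_a$, the values of $\phi_a$ on $S$ lie in a fixed unit cube. The linear
map from $a$ to these values has determinant $\pm e!\vol S$. By~\eqref{eq:max},
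\[
\vol\bar g\cdot\Pr[g\subseteq R_a]\le2^e/N^d.
\]

A \emph{patch} $\pi$ is a tree of pointers, directed away from its top node, in which
some nodes are marked. Let $|\pi|$ be its number of nodes, and let $g_\pi$ be the union
of the generators at its marked nodes. There are at most $m8^j$ patches with $j$ nodes.
Hence
\[
Z=\sum_{\pi:\ g_\pi\subseteq R_a}16^{-|\pi|}\vol\bar g_\pi
\]
has expectation at most $2^em/N^d$. It suffices to show that $Z=\Omega(1)$ for
every $a$.

Assign each $x\in X$ to a term containing the point of $R_a$ above $x$. Order $X$ by
the first visit to the assigned node in a depth-first tour of the explored tree, and
break ties by the first coordinate. Cut this order into blocks $A_1,\dots,A_r$ of size
$K$. Let $\pi_i$ be the patch traversed by the tour from the first element of $A_i$ to
the last element of $A_{i+1}$, and mark the nodes to which $A_i\cup A_{i+1}$ is
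assigned. Each step of the tour is used at most twice, so
$\sum_i|\pi_i|\le4t+r\le5k$. Also
$W_i:=\vol(A_i\cup A_{i+1})\le\vol\bar g_{\pi_i}$.

A patch with two or more marks equals $\pi_i$ for at most two indices $i$, because
$A_i\cup A_{i+1}$ must contain the last element assigned to its first marked node. A
patch $\pi$ with one mark may occur many times. But then the corresponding hulls, for
indices of equal parity, have disjoint interiors by our tie-breaking rule. So their
volumes, over both parities, sum to at most $2\vol\bar g_\pi$. By the
arithmetic--geometric mean inequality and Lemma~\ref{lem:chain},
\[
2Z\ \ge\ \sum_{i<r}16^{-|\pi_i|}W_i\ \ge\ (r-1)\,16^{-5k/(r-1)}\,\frac ck\ =\ \Omega(1).
\qedhere
\]
\end{proof}

\section{Going Below $n/m^{1/d}$ in the Arithmetic Model}\label{sec:below}

In this section $d\ge4$, so $e\ge3$. The cost $n/m^{1/d}$ comes from points close to
the boundary of the query, which are taken almost one at a time. We show that any
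large family of such boundary sets has a subset that is common to unusually many of
them. A greedy cover then gives the saving.

\subsection{Preliminaries}

Let $N$ be large, $k=N^{d-5/4}$, and $n=kN$. We ignore rounding. A small perturbation
preserves all simplex ranges, so we assume general position. We identify each point
with its dual hyperplane.

Every cutting is clipped to a large simplex that contains the segments under
discussion in its interior. Its cells are then polytopes with $O(1)$ vertices. Only
$O(1)$ hyperplanes meet a cell without crossing its interior, so we need not
distinguish meeting from crossing. Cuttings also exist for weighted hyperplanes, by
taking copies.

We use three standard facts about hyperplanes in $\R^D$.
\begin{itemize}
\item In an arrangement of $r$ hyperplanes, the cells meeting another hyperplane have
$O(r^{D-1})$ vertices (the zone theorem~\cite{ESS}).
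\item For $L\ge1$, such an arrangement has
$O(L^{\lceil D/2\rceil}r^{\lfloor D/2\rfloor})$ vertices separated from a given point by
at most $L$ hyperplanes~\cite{CS}.
\item Sample each hyperplane with probability $p$, and take the bottom-vertex
triangulation of the sample arrangement. The simplex containing a given point is met
by $O(1/p)$ of the hyperplanes in expectation~\cite{CS,CF}.
\end{itemize}

\begin{definition}
A \emph{thin list} is a subset of $P$ whose members all meet one segment, where this
segment meets at most $2k$ hyperplanes of $P$. Given $K:(0,1]\to[1,\infty)$, a family
$(X_q)_{q\in Q}$ is \emph{$K$-sparse} if
\begin{equation}\label{eq:sparse}
\big|\{q:|X_q\cap T|\ge\eta|T|\}\big|\le K(\eta)\,k/|T|
\qquad\text{for all $\eta$ and all $T\subseteq P$ with $|T|\ge K(\eta)$.}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:count}
Let $(X_q)$ be $K$-sparse and fix $\eta>0$. Let $E$ be $\R^d$ or a hyperplane of $P$,
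and let $D=\dim E$. Let $S\subseteq P\setminus\{E\}$ with $|S|\le VM$, where $M\ge1$
and $V$ exceeds a suitable constant. Suppose that each $q$ in a set $Q'$ has a segment
$s_q\subset E$ that meets at most $V$ hyperplanes of $S$, at least $\eta V$ of which
are in $X_q$. Then $|Q'|=O(\Phi k/V)$, with a constant depending only on $d,\eta,K$,
in each of the following cases (where $L\ge1$):
\begin{enumerate}[(a)]
\item $\Phi=M^D$, always;
\item $\Phi=M^{D-1}$, if one hyperplane within $E$ meets all the segments;
\item $\Phi=L^2M^{D-2}$, if every $s_q$ can be reached from a fixed point of $E$ by a
path in $E$ meeting at most $LV$ hyperplanes of $S$;
\item $\Phi=|\Xi|L^{D-1}$, if $\Xi$ is a cutting of $E$, each of its cells meets at
most $LV$ hyperplanes of $S$, and no $s_q$ lies in the interior of a cell.
\end{enumerate}
\end{lemma}
\begin{proof}
Form $R$ by sampling each hyperplane of $S$ with probability $1/(10V)$. Take the
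bottom-vertex triangulation of its arrangement within a large generic simplex of $E$.
For each $q$, with probability at least $1/2$, the segment $s_q$ misses $R$ and both
its endpoints lie in simplices met by $O(V)$ hyperplanes. In case (c), we include in
this event that the path to $s_q$ meets $O(L)$ hyperplanes of $R$.

When the event holds, the two simplices share the bottom vertex of the cell containing
$s_q$. So every hyperplane meeting $s_q$ meets one of them. For one of the two, the set
$T$ of hyperplanes meeting it has $|T|=O(V)$ and $|T\cap X_q|\ge\eta V/2$. Charge $q$
to that simplex. By~\eqref{eq:sparse}, a simplex is charged $O(k/V)$ times.

The cells are simple polytopes, and each vertex belongs to at most $2^D$ cells. It
therefore suffices to bound the expected number of vertices of charged cells by
$O(\Phi)$. Case (a) is immediate, and (b) is the zone theorem. In (c) we may assume
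$L\le M$, and the second fact applies with $\lceil D/2\rceil\ge2$. For (d), let $v$ be
a vertex of a charged cell $\gamma$, and let $\D\in\Xi$ contain $v$. Then $\gamma$
meets the boundary of $\D$. So $v$ is a vertex of the zone of a facet hyperplane of
$\D$, in the arrangement of those hyperplanes of $R$ that meet $\D$. This gives
$O(L^{D-1})$ vertices per cell $\D$ in expectation.
\end{proof}

\subsection{Growing a common subset}

\begin{lemma}\label{lem:key}
Fix $\theta>0$ and $K$. If $N$ is large enough, a $K$-sparse family of thin lists has
fewer than $\theta N^d$ members of size at least $\theta k$.
\end{lemma}

Suppose to the contrary that $|Q|=\theta N^d$ and that $|X_q|\ge\theta k$ for all
$q\in Q$. Let $s_q$ be the segment of $X_q$. We use scales $0,\dots,h$, where $h$ is a
large constant. \emph{The constants hidden below do not depend on $h$.} The number $N$
is chosen after $h$.

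Put $\tau_i=N^{4^{-i}/8}$. Relative to a current scale $j$, define for $j<i\le h$
\[
k_i=\tau_j^{e-2}/\tau_i^e,\qquad M_i=\tau_j/\tau_i,\qquad n_i=k_iM_i,\qquad G=k\tau_j^2.
\]
All $k_i$ and $M_i$ tend to infinity with $N$, because $e\ge3$. The point of the
definitions is that
\begin{equation}\label{eq:neutral}
(k/k_i)\,M_i^e=G\qquad\text{for every $i>j$.}
\end{equation}

\begin{definition}
A \emph{configuration at scale $j$} consists of a set $Y\subseteq P$, a hyperplane
$E\in Y$, sets $S_i\subseteq P\setminus Y$ of size $O(n_i)$ for $i>j$, and $\Theta(G)$
indices $q$ with $Y\subseteq X_q$. Each such $q$ has a point $z_q\in E$ and $\Omega(h)$
\emph{live} scales $i>j$. For a live scale, there is a segment $s_{q,i}\subset E$
starting at $z_q$ that meets $O(k_i)$ hyperplanes of $S_i$, and $\Omega(k_i)$ of these
belong to $X_q$. We call the latter set $X_{q,i}$.
\end{definition}

\begin{lemma}\label{lem:init}
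There is a configuration at scale $0$ with $|Y|=1$.
\end{lemma}
\begin{proof}
Here $G=N^e$. Fix $i$ and let $\lambda=N/M_i$, so that $k/k_i=\lambda^e$ and
$n/n_i=\lambda^d$. Divide $P$ by Lemma~\ref{lem:part} into $O(\lambda^d)$ classes of
size $\Theta(n_i)$. The hyperplanes meeting $s_q$ lie in $O(\lambda^e)$ classes.
Indeed, either the simplex of such a class is crossed by the dual of an endpoint of
$s_q$, or the whole class meets $s_q$.

For each such class $S$, let $bk_i$ be the number of its members meeting $s_q$, and
let $wk_i=|X_q\cap S|$. With $U=N^d\lambda^e$, there are $O(U)$ pairs $(q,S)$, and
$\sum b=O(U)$ and $\sum w=\Omega(U)$. Discard the pairs with $w<\eta\max(b,1)$. This
removes $O(\eta U)$ from $\sum w$. Next discard the pairs with $b>B$. By
Lemma~\ref{lem:count}(a), summed over dyadic ranges of $b$, this removes
$O(\lambda^eM_i^d/B^d)$ per class, and $O(U/B^d)$ in all. Choose the constant $\eta$
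small and then $B$ large. The remaining pairs have $b,w=\Theta(1)$. They account for
$\Omega(kN^d)$ \emph{incidences} $(q,y)$ with $y\in X_q\cap S$.

For each class $S$, take a cutting with $O((M_i/u)^d)$ cells, each met by $O(uk_i)$
hyperplanes of $S$, where $u$ is a large constant. We discard two kinds of incidences.
\begin{enumerate}
\item The segment $s_q$ is not interior to a cell. By Lemma~\ref{lem:count}(d), this
happens for $O((k/k_i)M_i^d/u)$ indices $q$ per class, each with $O(k_i)$ incidences.
\item The segment $s_q$ is interior to a cell $\D$, but more than half of $X_q\cap S$
misses $y\cap\D$. Fix one of the $O((M_i/u)^duk_i)$ pairs $(\D,y)$. Apply
Lemma~\ref{lem:count}(c) to the hyperplanes of $S$ that meet $\D$ but miss $y\cap\D$.
We can reach $s_q$ from any point of $y\cap\D$ without meeting them. So we may take
$L=1$ and $M=O(u)$, which gives $O((k/k_i)u^{d-2})$ indices $q$.
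\end{enumerate}
Each kind removes $O(kM_i^d/u)$ incidences per class, and $O(kN^d/u)$ in all.

Thus $\Omega(kN^d)$ incidences survive for every $i$. There are only $O(kN^d)$ pairs
$(q,y)$ with $y\in X_q$, so $\Omega(kN^d)$ of them survive for $\Omega(h)$ scales. Some
hyperplane $y=E$ belongs to $\Omega(kN^d/n)=\Omega(G)$ of these, and we keep
$\Theta(G)$ of them. Let $S_i$ be the class of $E$ at scale $i$, with $E$ removed, and
pick $z_q\in s_q\cap E$. For a surviving scale, half of $X_q\cap S$ meets the polytope
$E\cap\D$. Each of these hyperplanes meets one of the $O(1)$ segments from $z_q$ to the
vertices of this polytope. Let $s_{q,i}$ be the segment met most often. It lies in
$\D$, so it meets $O(k_i)$ hyperplanes of $S_i$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $h$ be large in terms of the constants of a configuration at scale $j$. Then there
is a configuration at some scale $l>j$ whose set $Y$ has one more element.
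\end{lemma}
\begin{proof}
By averaging, there is a scale $l$ such that $\Omega(G)$ indices $q$ have $l$ live and
have $\Omega(h)$ live scales above $l$. Consider the $\Theta(Ghk_l)$ triples $(q,y,i)$
in which $q$ is such an index, $y\in X_{q,l}$, and $i>l$ is live for $q$. Let
$\rho=M_l$.

Let $\nu_i$ give weight $1/n_i$ to each hyperplane of $S_i$, and let
$\nu=\frac1h\sum_{i>l}\nu_i$. For a large constant $u$, put $r=\rho/u$. Take a cutting
of $E$ with $O(r^e)$ cells, each met by $(\nu_l+\nu)$-weight $O(1/r)$. A cell thus meets
$O(uk_l)$ hyperplanes of $S_l$ and $O(hn_i/r)$ of $S_i$. Let $\D_q$ be a cell
containing $z_q$.

\emph{Step 1: most hyperplanes cross $y$ near $z_q$.} For a large constant $A$, we
discard five kinds of triples in turn. The estimates use~\eqref{eq:neutral}.
\begin{enumerate}
\item $s_{q,l}$ is not interior to $\D_q$. By Lemma~\ref{lem:count}(d), this happens
for $O((k/k_l)r^eu^{e-1})=O(G/u)$ indices $q$.
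\item $s_{q,i}$ is not interior to $\D_q$. Likewise, this happens for
$O(Gh^{e-1}r/M_i)=o(G)$ indices $q$ per scale $i$.
\item $s_{q,l}$ meets more than $An_i/\rho$ hyperplanes of $S_i$. By
Lemma~\ref{lem:count}(b), each hyperplane meets $O(G/\rho)$ segments $s_{q,l}$. So this
happens for $O(G/A)$ indices $q$ per scale.
\item $\D_q$ meets more than $An_i/r$ hyperplanes of $S_i$. For each $q$, this happens
for $O(h/A)$ scales.
\item More than half of $X_{q,i}$ misses $y\cap\D_q$. Fix $i$ and one of the
$O(r^euk_l)$ pairs $(\D,y)$. Apply Lemma~\ref{lem:count}(c) to the hyperplanes of $S_i$
that meet $\D$ but miss $y\cap\D$. From a point of $y\cap\D$, we reach $z_q$ by moving
within $y\cap\D$ and then along $s_{q,l}$. So we may take $L=O(AM_i/\rho)$ and
$M=O(AM_i/r)$. This gives $O(GA^e/(u^2r^e))$ indices $q$, and $O(Ghk_lA^e/u)$ triples
in all.
\end{enumerate}
Choose $A$ large and then $u$ large. Then $\Omega(Ghk_l)$ triples remain.

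\emph{Step 2: partitioning within $y$.} Fix $y\in S_l$ and remove it from the sets
$S_i$, $i>l$. Their hyperplanes cut the $(e-1)$-dimensional flat $E\cap y$ in
hyperplanes, which we dualize to points of $\R^{e-1}$. Apply Lemma~\ref{lem:part},
taking copies of the members of each $S_i$ in proportion to $1/n_i$. We get
$O(\rho^{e-1})$ classes $\sigma$ of $\nu$-weight $\Theta(\rho^{1-e})$, with crossing
number $O(\rho^{e-2})$. (If the total weight is smaller than this, use one class.)
For each $i$, the copies define a fractional assignment of $S_i$ to classes. By
integrality of bipartite flows, we can assign each hyperplane to one class holding a
copy of it, increasing each load by at most one. Let $S_{i,\sigma}$ be the set assigned
to $\sigma$.

The parameters at scale $l$ are
\[
k_i'=k_i/\rho^{e-2},\qquad n_i'=n_i/\rho^{e-1},\qquad G'=G/\rho^2.
\]
Put $a=\max(1,|S_{i,\sigma}|/n_i')$. For every $y$ and $\sigma$, we have
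$\sum_ia=O(h)$.

Call $\sigma$ \emph{relevant} to $(q,y)$ if it holds a copy of a hyperplane meeting
$y\cap\D_q$. Either the simplex of $\sigma$ is crossed by the dual of one of the $O(1)$
vertices of $y\cap\D_q$, or all its members meet $\D_q$. Since $\D_q$ is met by weight
$O(1/\rho)$, there are $O(\rho^{e-2})$ relevant classes. These classes do not depend
on $i$.

\emph{Step 3: choosing a class.} Consider the quadruples $(q,y,i,\sigma)$ in which
$(q,y,i)$ survived Step~1 and $\sigma$ is relevant. Let $bk_i'$ be the number of
hyperplanes of $S_{i,\sigma}$ meeting $s_{q,i}$, and let
$wk_i'=|X_{q,i}\cap S_{i,\sigma}|$. With $U=Ghk_l\rho^{e-2}$, summing over these
quadruples gives
\[
\sum a=O(U),\qquad\sum b=O(U),\qquad\sum w=\Omega(U).
\]
We discard three kinds of quadruples in turn.
\begin{enumerate}
\item $w<\eta\max(b,1)$. This removes $O(\eta U)$ from $\sum w$.
\item $b>Ba^{1-1/e}$. For fixed $(y,i,\sigma)$ and a dyadic range of $b$,
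Lemma~\ref{lem:count}(a) allows $O(G'a^e/b^{e+1})$ indices $q$. Over all the ranges,
they contribute $O(G'a/B^e)$ to $\sum w$. There are $O(k_l\rho^e)$ pairs $(y,\sigma)$,
so the total is $O(G'hk_l\rho^e/B^e)=O(U/B^e)$.
\item $a>A'$. Now $w\le b\le Ba/A'^{1/e}$, so this removes $O(BU/A'^{1/e})$.
\end{enumerate}
Choose $\eta$ small, then $B$ large, and then $A'$ large. There remain $\Omega(U)$
quadruples, all with $a,b,w=\Theta(1)$. They involve only $O(U/h)$ triples
$(q,y,\sigma)$. So $\Omega(U/h)$ of these triples occur with $\Omega(h)$ scales $i$, and
some pair $(y,\sigma)$ belongs to $\Omega(U/(hk_l\rho^e))=\Omega(G')$ of them. Keep
$\Theta(G')$ of the corresponding indices $q$, add $y$ to $Y$, and replace $S_i$ by
$S_{i,\sigma}$ (or by the empty set if $a>A'$). With the same segments, this is a
configuration at scale $l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Apply Lemma~\ref{lem:init}, and then apply Lemma~\ref{lem:step} $\lceil K(1)\rceil$
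times. The constants do not depend on $h$, so we can choose $h$ large enough for all
these steps. We obtain a set $Y$ with $|Y|\ge K(1)$ that lies in $\Omega(k\tau_h^2)$
lists. For large $N$, this contradicts~\eqref{eq:sparse} with $\eta=1$.
\end{proof}

\subsection{Reducing the number of terms from $O(n/m^{1/d})$ to $o(n/m^{1/d})$}

From now on, terms may overlap. We first treat the end pieces. The passage from a set
that overlaps a range to a set contained in it is as in the construction of
Mnets~\cite{MR}.

\begin{lemma}\label{lem:cover}
Consider a cutting with $O(N^d)$ cells, each crossed by at most $k$ hyperplanes of $P$.
As $N\to\infty$, all end pieces in its cells can be answered with $o(k)$ terms, using
$o(N^d)$ generators.
\end{lemma}
\begin{proof}
Store all $n=o(N^d)$ singletons. For each ordered pair $u,v$ of vertices of a cell, the
wedge $\{x\in P:f_x(u)\ge0\ge f_x(v)\}$ is a thin list. The points of an end piece are
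covered by the $O(1)$ wedges of its cell. Apply Lemma~\ref{lem:part} to each wedge, with
a large constant parameter $g$. Call the intersection of the wedge with one of the
resulting simplices a \emph{block}. There are $O(gN^d)$ blocks, and each is cut out of
$P$ by $O(1)$ linear inequalities. An end piece is a union of $O(g)$ blocks and
$O(k/g^{1/d})$ singletons.

We cover the blocks greedily. Let $X_R$ be the uncovered part of block $R$, and let $C$
be a large constant. A set $\gamma$ \emph{serves} $R$ if $\gamma\subseteq R$ and
$|\gamma\cap X_R|\ge C$. Suppose that the numbers $|\gamma\cap X_R|$, over the blocks
served by some $\gamma$, sum to at least $Ck$. Then make $\gamma$ a generator, use it in
these blocks, and repeat. This creates $O(gN^d/C)$ generators, and each block uses
$O(k/C)$ of them.

We claim that the final family $(X_R)$ is $K$-sparse for a function $K$ independent of
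$N$. Given $\eta$ and a large set $T$, divide $T$ by Lemma~\ref{lem:part} into
$g'=O(\eta^{-d})$ classes, so that the hyperplanes defining a block cross classes of
total size at most $\eta|T|/2$. If $|X_R\cap T|\ge\eta|T|$, then some uncrossed class
$\gamma$ has $|\gamma\cap X_R|\ge\eta|T|/(2g')$. This class lies in $R$, and it serves
$R$ once $|T|\ge2Cg'/\eta$. Since the process has stopped, there are at most
$2Cg'^2k/(\eta|T|)$ such blocks. This proves the claim.

By Lemma~\ref{lem:key}, fewer than $\theta N^d$ blocks have $|X_R|\ge\theta k$. Make
these blocks generators, and finish the others with singletons. An end piece now has
$O(k(g^{-1/d}+g/C+g\theta))$ terms. Take $g$ large, and then $C$ large and $\theta$
small.
\end{proof}

\begin{lemma}\label{lem:base}
For every $\eps>0$, there are numbers $n^*$, $t^*$, and $m^*$, with
$n^*\le m^*\le\eps(n^*/t^*)^d$, such that simplex queries on any $n^*$ points can be
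answered with $m^*$ generators and $O(t^*)$ terms. The hidden constant depends only
on $d$.
\end{lemma}
\begin{proof}
Let $u_0$ be a large constant, let $u_{i+1}=u_i^{1+\delta}$, and let $t=k/u_0$. Decompose
queries as in Section~\ref{sec:seg}, but with $b_i=u_it$. For links of level $i$,
proceed as in Lemma~\ref{lem:link}, using Lemma~\ref{lem:multi}(c) with
$g=u_i^{d-1/2}$. We have $g\le b_i$ for large $N$, because $u_i\le u_0N$ and
$t=N^{d-5/4}/u_0$. For small $\delta$, the links use
\[
O\Big(\sum_i(n/b_i)^du_i^{2\kappa\delta+d-1/2}\Big)=O\big((n/t)^du_0^{-1/4}\big)
\]
generators, and $O(\sum_ib_{i+1}/g^{1/e-\delta})=O(t\sum_iu_i^{-1/(2e)+O(\delta)})=O(t)$
terms. By Lemma~\ref{lem:cover}, the end pieces add $o((n/t)^d)$ generators and $o(t)$
terms. Choose $u_0$ and then $N$ large, and put $n^*=n$ and $t^*=t$.
\end{proof}

Finally we return to arbitrary $n$.

\begin{theorem}\label{thm:below}
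Let $d\ge4$. For every $\eps>0$ there is a constant $c$ such that, whenever
$cn\le m\le(n/(c\log\log n))^d$, simplex queries on any $n$ points in $\R^d$ with
weights from an idempotent semigroup can be answered with $m$ generators and at most
$\eps n/m^{1/d}$ terms.
\end{theorem}
\begin{proof}
Take $n^*,t^*,m^*$ from Lemma~\ref{lem:base}, and let $\lambda=m^*/n^*\ge1$. Use the
structure of Theorem~\ref{thm:main} with parameter $t$, changing only its leaves. At a
leaf, build the tree of Lemma~\ref{lem:lin}(b) with at most $n^*$ points per bottom
node, and apply Lemma~\ref{lem:base} to each bottom node. The total number of
generators is $O(\lambda(n/t)^d)$. An end piece has
\[
O\big((b_0/n^*)^{1-1/d}\,t^*\big)=O\big((\eps/\lambda)^{1/d}\,t\big)
\]
terms. By~\eqref{eq:low}, the links add only $O(t^{1-1/(2e^2)}+\log\log n)$ terms.

Choose $t=\Theta(\lambda^{1/d}n/m^{1/d})$ so that there are at most $m$ generators. If
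$c$ is large, then $t\le n^{1-1/d}$ and the links are negligible. The number of terms is
$O(\eps^{1/d}n/m^{1/d})$, with a constant depending only on $d$. Rescaling $\eps$
completes the proof.
\end{proof}

\paragraph{Remark.}
Theorem~\ref{thm:pm} allows overlapping terms. So in this range, for $d\ge4$, a pointer
machine needs asymptotically more time than the number of terms that the arithmetic
model requires.

\end{document}
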